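\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
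\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}

\title{Degeneration of log Calabi-Yau pairs via tropical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 14E30, 14D06, 14J32.
\newline\indent
\emph{Keywords}: log Calabi-Yau pair, log canonical place, $\bR$-test configuration, secondary fan.}

\begin{document}

\begin{abstract}
For a projective semi-log canonical Calabi-Yau pair $(X,\Delta)$ with an ample line bundle $L$, we prove that the weakly special $\bR$-test configurations of $(X,\Delta;L)$, of any rank and with any number of components, are in bijection with the tropical polynomials on the space of lc places. We characterize these as piecewise linear convex functions, and we classify the generically trivial degenerations of $(X,\Delta;L)$ over an arbitrary smooth base.
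\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$.

A polarized log Calabi-Yau pair can degenerate to many other such pairs, and one would like to read off these degenerations from its lc places. Chen and Zhou \cite[Theorem 1.1]{CZ22} proved that the divisorial lc places of a log canonical Calabi-Yau pair are dreamy, and that they correspond to weakly special test configurations with integral central fiber. For boundary polarized pairs this was developed into a bijection in \cite[Section 4]{ABB}; see also \cite[Section 2]{Liu26}.

Two difficulties arise when one tries to describe all degenerations in this way. If the central fiber is reducible, a set of lc places does not determine the degeneration, and the correspondence in \cite[Theorem 1.3]{CZ22} is not a bijection. If one allows lc places of higher rational rank, finite generation fails (\cite{AZ22}, \cite[Section 6]{LXZ22}). It holds under Fano type hypotheses \cite{LXZ22,XZ25,Che25}, and \cite[Theorem 4.5]{LXZ22} gives a criterion for a single lc place of a complement of a klt log Fano pair. We show that both difficulties disappear when sets of lc places are replaced by functions on the space of all lc places.

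By an \emph{slc CY pair} we mean a connected projective semi-log canonical pair $(X,\Delta)$ with $K_X+\Delta\sim_\bQ0$. Let $L$ be an ample line bundle on $X$ (for a $\bQ$-line bundle, pass to a multiple), and put $R=\bigoplus_{m\in\bN}R_m$ with $R_m=H^0(X,mL)$. Let $\LC=\LC(X,\Delta)$ be the set of all real valuations of log discrepancy zero on the components of the normalization of $(X,\Delta)$. A \emph{tropical polynomial} is a function on $\LC$ of the form
\begin{equation}\label{eq: trop}
\varphi(v)=\max_{1\le j\le N}\frac{\lambda_j-v(s_j)}{m_j},
\end{equation}
where $\lambda_j\in\bR$, $m_j>0$, and the sections $s_j\in R_{m_j}$ have no common zero. It defines a filtration of $R$ by
$$\chi_\varphi(s)=\inf_{v\in\LC}\big(v(s)+m\varphi(v)\big),\qquad s\in R_m.$$
An \emph{$\bR$-test configuration} is a filtration of $R$ whose associated graded ring is finitely generated. It is \emph{weakly special} if this ring is reduced and the central fiber is an slc CY pair (Definition \ref{def: tc}). Our main result is the following.

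\begin{theorem}\label{thm: main}
Let $(X,\Delta)$ be an slc CY pair and $L$ an ample line bundle on $X$.
\begin{enumerate}
\item For every tropical polynomial $\varphi$, the ring $\gr_{\chi_\varphi}R$ is finitely generated.
\item The map $\varphi\mapsto\chi_\varphi$ is a bijection from the set of tropical polynomials onto the set of all weakly special $\bR$-test configurations of $(X,\Delta;L)$.
\item A bounded function on $\LC$ is a tropical polynomial if and only if it is convex, piecewise linear with rational slopes, and glues along the double locus of $X$ (Definitions \ref{def: convex} and \ref{def: glue}). The last condition is empty if $X$ is normal.
\end{enumerate}
\end{theorem}

For a toric pair this is the Legendre dual of Donaldson's description of toric test configurations \cite{Don02}. When $X$ is normal and the $\lambda_j$ are rational, (1) follows from the minimal model program as in \cite{CZ22}. For real $\lambda_j$, the infimum defining $\chi_\varphi$ is attained at places of higher rank, which need not be finitely generated themselves. The proof shows that $\chi_\varphi$ depends piecewise linearly on the coefficients, which gives an analogue of the secondary fan of \cite{GKZ94}.

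\begin{theorem}\label{thm: fan}
Fix the sections $s_j$ in \eqref{eq: trop}. There are finitely many rational hyperplanes through the origin of $\bR^N$ such that the polarized central fiber of $\chi_\varphi$ depends only on the cell of this arrangement containing $(\lambda_1,\dots,\lambda_N)$.
\end{theorem}

Each component of the central fiber of a weakly special $\bR$-test configuration determines an lc place (Proposition \ref{prop: crepant}). Conversely, all lc places occur, with no restriction on the rank. The second statement below replaces the semi-ample polarization in \cite[Theorem 1.3]{CZ22} by an ample one; for a single place it is the construction of \cite[Theorem 1.1]{CZ22}.

\begin{theorem}\label{thm: components}
Let $v_1,\dots,v_l\in\LC$ be distinct, $l\ge1$.
\begin{enumerate}
\item There is a weakly special $\bR$-test configuration of $(X,\Delta;L)$ having $v_1,\dots,v_l$ among the places of its components.
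\item If $X$ is normal and the $v_i$ are $\bZ$-valued, there is a weakly special test configuration, with ample polarization, whose components induce exactly $v_1,\dots,v_l$.
\end{enumerate}
\end{theorem}

Finally, the torus action need not be assumed, and the base may have any dimension. A \emph{degeneration of $(X,\Delta;L)$ over $S$} is a family of polarized slc CY pairs over $S$ which is identified with the product family over a dense open set (Definition \ref{def: degeneration}).

\begin{theorem}\label{thm: base}
Let $S$ be a smooth variety. Degenerations of $(X,\Delta;L)$ over $S$ are in bijection with assignments of a weakly special test configuration $\mX_P$ to each prime divisor $P\subset S$, trivial for all but finitely many $P$. Near the generic point of $P$, the degeneration is the pullback of $\mX_P$ along a local equation of $P$.
\end{theorem}

It follows that, for each $m$, only finitely many polarized pairs occur as fibers of degenerations on which $mL$ extends to a relatively globally generated line bundle (Corollary \ref{cor: finite}).

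The multi-Rees algebras of Section \ref{sec: cone} come from higher rank K-stability theory \cite{XZ25,Che25}. Blum and Liu \cite{BL26} used them for lc CY pairs to construct bases adapted to all lc places, and for normal $X$ our Lemma \ref{lem: normal} and Proposition \ref{prop: crepant}(1) are essentially theirs. The passage between filtrations and functions is that of Boucksom and Jonsson \cite{BJ21}, restricted to $\LC$. Non-normal pairs are treated with Koll\'ar's gluing theory, as in \cite{ABB}. The main new steps are Theorems \ref{thm: linear} and \ref{thm: convex}.

\begin{remark}
We require a weakly special test configuration to satisfy $K_\mX+\Delta_\mX\sim_\bQ0$. This is automatic when $\mX_0$ is integral, and it is used in \cite[Section 4]{CZ22}. It cannot be dropped: the deformation to the normal cone of a point $p$ on an elliptic curve has a normal crossing central fiber, but $\ord_p$ is not an lc place.
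\end{remark}

\textit{Notation.} We follow \cite{Kol13,Kol23} and assume $\dim X\ge1$. We write $(\bar X,\bar\Delta+D)$ for the normalization of $(X,\Delta)$, where $D$ is the conductor, and $\bar R$ for the section ring of $L$ on $\bar X$. Let $Y\to\bar X$ be a projective log resolution. Then $\LC$ is a finite union of \emph{cones} $\sigma\cong\bR_{\ge0}^k$, consisting of the monomial valuations along the strata of the coefficient one part of the crepant boundary on $Y$ \cite[Lemma 2.3]{BLX22}. The trivial valuations are included. On each cone, $v\mapsto v(s)$ is either identically $\infty$ or the minimum of finitely many linear forms with coefficients in $\bN$; in particular it is concave.

A \emph{weighted place} is a pair $w=(v,c)\in\LC\times\bR$, and we put $w(s)=v(s)+cm$ for $s\in R_m$. It is \emph{integral} if $v$ is $\bZ$-valued and $c\in\bZ$. We identify $v$ with $(v,0)$.

\section{Degenerations of the affine cone}\label{sec: cone}

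In this section we relate filtrations to families over affine spaces, and show that every weakly special $\bR$-test configuration comes from a tropical polynomial.

\begin{definition}\label{def: tc}
A \emph{filtration} $\chi$ assigns a real number to each nonzero homogeneous element of $R$, with $\chi(0)=\infty$, so that $\chi|_{\bC^*}=0$, $\chi(s+s')\ge\min\{\chi(s),\chi(s')\}$ and $\chi(ss')\ge\chi(s)+\chi(s')$. We put $\mF_\chi^\lambda R_m=\{s\in R_m\mid\chi(s)\ge\lambda\}$ and $\gr_\chi R=\bigoplus_{m,\lambda}\mF_\chi^\lambda R_m/\mF_\chi^{>\lambda}R_m$.

We call $\chi$ an \emph{$\bR$-test configuration} if $\gr_\chi R$ is finitely generated. Its \emph{central fiber} is $(X_0,\Delta_0)$, where $X_0=\Proj\gr_\chi R$ and $\Delta_0$ is obtained by replacing each component of $\Delta$ with the codimension one cycle defined by its initial ideal. We call $\chi$ \emph{weakly special} if $\gr_\chi R$ is reduced and $(X_0,\Delta_0)$ is an slc CY pair.
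\end{definition}

A weakly special \emph{test configuration} is a $\bZ$-valued weakly special filtration for some multiple of $L$, up to passing to further multiples; it is \emph{trivial} if $\chi=0$. By the Rees construction and the proof of Proposition \ref{prop: converse}, these are the usual test configurations $(\mX,\Delta_\mX;\mL)$ with $(\mX,\Delta_\mX+\mX_0)$ slc and $K_\mX+\Delta_\mX\sim_\bQ0$.

A basis $\{\theta\}$ of $R_m$ is \emph{adapted} to $\chi$ if $\chi(\sum c_\theta\theta)=\min\{\chi(\theta)\mid c_\theta\ne0\}$. For $\xi\in\bR_{\ge0}^r$ we write $\xi_1\chi_1\boxplus\dots\boxplus\xi_r\chi_r$ for the filtration whose $\mF^\lambda$ is spanned by the $s$ with $\sum\xi_i\chi_i(s)\ge\lambda$. A basis adapted to all the $\chi_i$ is adapted to this filtration, which takes the value $\sum\xi_i\chi_i(\theta)$ on $\theta$.

The \emph{potential} of $\chi$ is the function
$$\varphi_\chi(v)=\sup_{m>0,\ 0\ne s\in R_m}\frac{\chi(s)-v(s)}{m}$$
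on $\LC$. Thus $(v,c)\ge\chi$ if and only if $c\ge\varphi_\chi(v)$. We say that $\chi$ is \emph{supported on $\LC$} if it is an infimum of weighted places, or equivalently if $\chi=\chi_{\varphi_\chi}$.

\begin{lemma}\label{lem: basic}
\begin{enumerate}
\item If the initial forms of $s_1,\dots,s_N$ generate $\gr_\chi R$, then $\varphi_\chi$ is the tropical polynomial \eqref{eq: trop} with $\lambda_j=\chi(s_j)$.
\item If $\varphi$ is a tropical polynomial, then the potential of $\chi_\varphi$ is $\varphi$.
\item If filtrations $\chi_i$ are supported on $\LC$ and $|\chi-\chi_i|\le\epsilon_im$ on $R_m\setminus0$ for all $m$, with $\epsilon_i\to0$, then $\chi$ is supported on $\LC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $s\in R_m$ is a linear combination of monomials $\prod s_j^{\alpha_j}$ with $\sum\alpha_j\lambda_j\ge\chi(s)$. Hence $w\ge\chi$ if and only if $w(s_j)\ge\lambda_j$ for all $j$.
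(2) The potential is at most $\varphi$ by the definition of $\chi_\varphi$, and at least $\varphi$ because $\chi_\varphi(s_j)\ge\lambda_j$.
(3) We have $\chi=\inf_i(\chi_i+\epsilon_im)$.
\end{proof}

We use the following three results from birational geometry.

\begin{theorem}\label{thm: quoted}
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{Bir12}, \cite[Theorem 1.6]{HX13})} Let $(V',B')\to(V,B)$ be a $\bQ$-factorial dlt modification of an affine lc pair and $0\le E\le B'$ a $\bQ$-divisor. Then $(V',B'-E)$ has a good minimal model over $V$. In particular, $\bigoplus_{j\ge0}H^0(V',\lfloor-jE\rfloor)$ is finitely generated.
\item {\rm(\cite[Theorem 2.3 and the proof of Theorem 4.54]{Kol23})} Let $f=(t_1,\dots,t_r)\colon V\to\bA^r$ be a morphism such that $(V,B+\sum\dv t_i)$ is slc. Then $(V,B)\to\bA^r$ is locally stable along the fiber $V_0$. In particular, $f$ is flat along $V_0$, the pair $(V_0,B_0)$ is slc, $V_0\cap\Supp B$ has pure codimension one in $V_0$, and $f$ is smooth at its generic points.
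\item {\rm(\cite[Corollary 5.33 and Lemma 9.55]{Kol13})} Let $(V,B+G)$ be an affine lc pair with $G$ reduced, and $\tau$ a generically fixed point free involution of $(G^n,\Diff_{G^n}B)$. Suppose that the equivalence relation generated by $\tau$ is finite on an invariant open set which meets every lc center. Then $V$ is the normalization, with conductor $G$, of a demi-normal affine scheme of finite type, whose functions are those functions on $V$ with $\tau$-invariant restriction to $G^n$.
\end{enumerate}
\end{theorem}

Fix an even integer $\kappa>0$ and a form $\omega$ generating $\mO_X(\kappa(K_X+\Delta))$. Let $(Z,\Delta_Z)$ be the cone $\Spec R$ over $(X,\Delta)$, and let $x$ be a local fiber coordinate on $Z$. On $Z\times(\bC^*)^r$ consider the form
$$\omega_r=\omega\wedge\Big(\frac{dx}{x}\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\Big)^{\otimes\kappa}.$$
On the smooth projective model $\bP_Y(\mO\oplus L)\times(\bP^1)^r$, the divisor $-\frac1\kappa\dv\omega_r$ has simple normal crossings and coefficients at most $1$. So all log discrepancies with respect to $\omega_r$ are non-negative, and the valuations of log discrepancy zero are exactly
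\begin{equation}\label{eq: places}
w_\xi\colon\ \sum_{m,a}s_{m,a}t^a\longmapsto\min_{m,a}\big(w(s_{m,a})+\langle\xi,a\rangle\big),
\end{equation}
where $w$ is a weighted place, $\xi\in\bR^r$ and $s_{m,a}\in R_m$.

\begin{definition}
For $\bZ$-valued filtrations $\chi_1,\dots,\chi_r$, put
$$\mR=\bigoplus_{m\in\bN}\bigoplus_{a\in\bZ^r}\Big(\bigcap_i\mF_{\chi_i}^{a_i}R_m\Big)t^{-a},\qquad\mZ=\Spec\mR,\qquad\mX=\Proj\mR,$$
where $\Proj$ refers to the grading by $m$. Let $\Delta_\mZ$ and $\Delta_\mX$ be the closures of $\Delta_Z\times(\bC^*)^r$ and $\Delta\times(\bC^*)^r$. We call the tuple \emph{crepant} if the following holds for $L$ and for each of its multiples: $\mR$ is finitely generated, $(\mZ,\Delta_\mZ+\sum\dv t_i)$ is slc, and $\omega_r$ generates $\mO_\mZ(\kappa(K_\mZ+\Delta_\mZ+\sum\dv t_i))$.
\end{definition}

For a sufficiently divisible multiple of $L$, the complement of the vertex locus in $\mZ$ is a $\bC^*$-torsor over $\mX$. So for a crepant tuple, $(\mX,\Delta_\mX+\sum\dv t_i)$ is slc and $K_\mX+\Delta_\mX\sim_\bQ0$. By Theorem \ref{thm: quoted}(2) and the torus action, $(\mX,\Delta_\mX)\to\bA^r$ is a locally stable family of slc CY pairs.

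\begin{lemma}\label{lem: normal}
Suppose that $X$ is normal and each $\chi_i=\min_jw_{ij}$ is a minimum of finitely many integral weighted places. Then $(\chi_1,\dots,\chi_r)$ is crepant, and the components of $\dv t_i\subset\mZ$ are given by some of the valuations $(w_{ij})_{e_i}$.
\end{lemma}

\begin{proof}
The ring $\mR$ consists of the elements of $R[t_1^{\pm1},\dots,t_r^{\pm1}]$ on which all $(w_{ij})_{e_i}$ are non-negative. Hence it is normal, and $t_i\mR=\bigcap_j\{(w_{ij})_{e_i}>0\}$. Suppose that $\mR$ is finitely generated. Then each component of $\dv t_i$ is the center of some $(w_{ij})_{e_i}$. This valuation takes the value $1$ on $t_i$ and $0$ on the other variables, and it has log discrepancy zero. Therefore $\dv\omega_r=-\kappa(\Delta_\mZ+\sum\dv t_i)$ on $\mZ$, and the pair is lc. The same applies to multiples of $L$.

We prove finite generation by induction on $r$, the case $r=0$ being clear. Let $\mZ'=\Spec\mR'$ belong to $(\chi_1,\dots,\chi_{r-1})$, with the lc pair structure just described. Adding a multiple of $m$ to $\chi_r$ only changes the grading of $\mR$, so we may assume that the constants in the $w_{rj}$ are positive. The valuations $(w_{rj})_0$ are then non-trivial, $\bZ$-valued and non-negative on $\mR'$. Thus $(w_{rj})_0=b_j\ord_{E_j}$, where $b_j\in\bZ_{>0}$ and $E_j$ is an lc place over $\mZ'$. After discarding redundant terms, the $E_j$ are distinct. Take a $\bQ$-factorial dlt modification $V'\to\mZ'$ on which they appear, and put $E=\sum b_j^{-1}E_j$. Then $\mR$ is generated by $t_r$ and $\bigoplus_{j\ge0}H^0(V',\lfloor-jE\rfloor)t_r^{-j}$, and we conclude by Theorem \ref{thm: quoted}(1).
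\end{proof}

\begin{proposition}\label{prop: crepant}
Let $(\chi_1,\dots,\chi_r)$ be crepant, $\xi\in\bR_{>0}^r$ and $\chi=\xi_1\chi_1\boxplus\dots\boxplus\xi_r\chi_r$.
\begin{enumerate}
\item Each $R_m$ has a basis adapted to all the $\chi_i$.
\item $\chi$ is a weakly special $\bR$-test configuration, $\gr_\chi R\cong\mR/(t_1,\dots,t_r)$, and $(X_0,\Delta_0)$ is the fiber of $(\mX,\Delta_\mX)$ over $0$.
\item Let $\eta_1,\dots,\eta_l$ be the generic points of the fiber $\mZ_0$. The monomial valuation at $\eta_j$ with weights $\xi$ on $t_1,\dots,t_r$ equals $(w_j)_\xi$ for a weighted place $w_j$, and $\chi=\min_jw_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{thm: quoted}(2), $\mZ\to\bA^r$ is flat along $\mZ_0$ and $\mZ_0$ is reduced. So each $\mR_m$, being a finite $\bZ^r$-graded $\bC[t]$-module, is free with a homogeneous basis $\{\theta t^{-a(\theta)}\}$. The $\theta$ form a basis of $R_m$, and $\bigcap_i\mF_{\chi_i}^{a_i}R_m$ is spanned by those with $a(\theta)\ge a$.

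(2) Sending $st^{-a}$ to the class of $s$ in degree $\langle\xi,a\rangle$ defines a ring map $\mR/(t_1,\dots,t_r)\to\gr_\chi R$. It takes a basis to a basis, so it is an isomorphism. Let $G$ be a component of $\Delta$ and $\mG\subset\mX$ the corresponding divisor. The initial ideal of $G$ contains the ideal of $\mG\cap X_0$. Since $\mG$ is flat over $\bA^r$ at the generic points of $\mG\cap X_0$, cutting with general hyperplanes shows that this intersection has the same degree as $G$. So does the subscheme defined by the initial ideal, and hence the two have the same cycle.

(3) At $\eta_j$ the scheme $\mZ$ is regular with parameters $t_1,\dots,t_r$, and $\Delta_\mZ$ is absent. So the monomial valuation has log discrepancy zero, and it is of the form \eqref{eq: places}. It is non-negative on $\mR$, which gives $w_j\ge\chi$. For $0\ne s=\sum c_\theta\theta$ write
$$s=\sum_at^aF_a,\qquad F_a=\sum_{a(\theta)=a}c_\theta\theta t^{-a}\in\mR.$$
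Distinct monomials $t^a$ cannot cancel, so $w_j(s)=\chi(s)$ if and only if some $F_a$ with $\langle\xi,a\rangle=\chi(s)$ is a unit at $\eta_j$. This means that the initial form of $s$ does not vanish at $\eta_j$, which holds for some $j$ because $\mZ_0$ is reduced.
\end{proof}

We call $w_1,\dots,w_l$ the \emph{components} of $\chi$. They depend only on $\chi$: if the initial form of $g$ vanishes at all the generic points except $\eta_j$, then $w_j(s)=\lim_{e\to\infty}(\chi(g^es)-e\chi(g))$.

\begin{remark}\label{rem: basis}
Suppose that every finite subset of a family of filtrations has a common adapted basis of $R_m$. Then at most $2^{\dim R_m}$ subspaces occur in the whole family, so one basis is adapted to all its members. If $X$ is normal, we obtain a basis adapted to all integral places, and by homogeneity and continuity to all of $\LC$. This is \cite[Theorem 1.2]{BL26}.
\end{remark}

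\begin{proposition}\label{prop: converse}
Every weakly special $\bR$-test configuration $\chi$ is supported on $\LC$. Hence $\chi=\chi_\varphi$ for the tropical polynomial $\varphi=\varphi_\chi$.
\end{proposition}

\begin{proof}
Present $R$ as a quotient of a graded polynomial ring, using elements $s_j$ whose initial forms generate $\gr_\chi R$. Then $\chi$ is induced by the weight vector $\lambda=(\chi(s_j))$. The weight vectors giving the same initial ideals as $\lambda$, for $X$ and for the components of $\Delta$, form a relatively open rational polyhedral cone \cite[Chapter 2]{Stu96}. So $\chi$ is a limit, in the sense of Lemma \ref{lem: basic}(3), of weakly special filtrations induced by rational weight vectors. After rescaling, we may assume that $\chi$ is $\bZ$-valued.

Form $\mZ$ and $\mX$ with $r=1$. As $\mZ_0$ is reduced, $\chi$ is the minimum of the orders of vanishing along its components. On $R_m$ these have the form $v_j(s)+c_jm$, where $v_j$ is the restriction of $\ord_{X_{0,j}}$ and the $X_{0,j}$ are the components of $X_0$. Let $a_j\ge0$ be the log discrepancy of $X_{0,j}$ with respect to $(X\times\bA^1,\Delta\times\bA^1+X\times0)$. It suffices to show that all $a_j$ vanish. With $a=\min_ja_j$, we have
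$$K_\mX+\Delta_\mX+X_0\sim_\bQ F:=\sum_j(a_j-a)X_{0,j}.$$
The left side is $\bQ$-Cartier at the codimension one points of $X_0$, and restricts there to $K_{X_0}+\Delta_0$. Suppose that $F\ne0$. Since $X_0$ is connected and $S_2$, some component of $X_0$ is not contained in $\Supp F$ but meets it in codimension one. On the normalization of this component, $K_{X_0}+\Delta_0\sim_\bQ0$ is then $\bQ$-linearly equivalent to a nonzero effective divisor, which is impossible.

Thus $F=0$, and $(\mX,\Delta_\mX+X_0)$ is slc by inversion of adjunction \cite{Kaw07}. The components of $X\times0$ have log discrepancy $-a$ with respect to this pair, so $a=0$. The last assertion follows from Lemma \ref{lem: basic}(1).
\end{proof}

\section{Global correspondence for normal pairs}

In this section $X$ is normal. Fix nonzero sections $s_j\in R_{m_j}$, $1\le j\le N$, without common zero. For $\lambda\in\bR^N$ let $\chi_\lambda$ be the filtration attached to \eqref{eq: trop}. Equivalently,
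$$\chi_\lambda=\inf_{w\in\Pi(\lambda)}w,\qquad\Pi(\lambda)=\{w\in\LC\times\bR\mid w(s_j)\ge\lambda_j\text{ for all }j\}.$$
The idea is that $\chi_\lambda$ is piecewise concave in $\lambda$ by linear programming, and convex in $\lambda$ by Proposition \ref{prop: crepant}(3). By a \emph{cell} of a hyperplane arrangement we mean one of the relatively open cones that it cuts out.

\begin{theorem}\label{thm: linear}
There are finitely many rational hyperplanes through the origin of $\bR^N$ and an integer $d>0$ with the following properties.
\begin{enumerate}
\item For $\lambda\in d\bZ^N$, the filtration $\chi_\lambda$ is a minimum of finitely many integral weighted places.
\item If $\lambda^1,\dots,\lambda^r\in d\bZ^N$ lie in one cell, $\xi\in\bR_{>0}^r$ and $\lambda=\sum\xi_i\lambda^i$, then
$$\chi_\lambda=\xi_1\chi_{\lambda^1}\boxplus\dots\boxplus\xi_r\chi_{\lambda^r}.$$
\end{enumerate}
\end{theorem}

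\begin{proof}
Choose $Y$ to be a log resolution of $(X,\Delta+\sum\dv s_j)$, so that each $v(s_j)$ is linear on each cone $\sigma\cong\bR_{\ge0}^k$. Then $\Pi(\lambda)\cap(\sigma\times\bR)$ is a non-empty polyhedron in $\bR^{k+1}$ containing no line. It is defined by $k+N$ inequalities, of which only the constant terms depend on $\lambda$. For $s\ne0$ the function $w\mapsto w(s)$ is concave and bounded below on this polyhedron, so it attains its minimum at a vertex.

Let $J$ run over the choices of a cone $\sigma$ and of $k+1$ of its inequalities with independent linear parts. Turning these into equalities defines a point $w_J(\lambda)\in\bR^{k+1}$, which is a rational linear function of $\lambda$. Call $J$ \emph{feasible} for $\lambda$ if $w_J(\lambda)$ satisfies the remaining inequalities. Then
$$\chi_\lambda=\min_{J\text{ feasible}}w_J(\lambda).$$
Feasibility is decided by the signs of finitely many rational linear forms in $\lambda$, and we take the hyperplanes they define. Choose $d$ so that all $w_J$ are integral on $d\bZ^N$. This gives (1).

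For (2), write $\chi'$ for the right side. By Lemma \ref{lem: normal} the tuple $(\chi_{\lambda^1},\dots,\chi_{\lambda^r})$ is crepant. Given $s$, choose a feasible $J$ with $\chi_\lambda(s)=w_J(\lambda)(s)$. It is feasible for every $\lambda^i$, so concavity gives
$$\chi_\lambda(s)\ge\sum_i\xi_i\,w_J(\lambda^i)(s)\ge\sum_i\xi_i\chi_{\lambda^i}(s).$$
Hence $\chi_\lambda\ge\chi'$. Conversely, $\chi'$ is the minimum of its components by Proposition \ref{prop: crepant}(3). Each component $w$ satisfies
$$w(s_j)\ge\chi'(s_j)\ge\sum_i\xi_i\chi_{\lambda^i}(s_j)\ge\sum_i\xi_i\lambda^i_j=\lambda_j,$$
so it lies in $\Pi(\lambda)$. Hence $\chi'\ge\chi_\lambda$.
\end{proof}

\begin{corollary}\label{cor: normal}
Statements (1) and (2) of Theorem \ref{thm: main} hold when $X$ is normal.
\end{corollary}

\begin{proof}
Every $\lambda\in\bR^N$ can be written as in Theorem \ref{thm: linear}(2). We may even take the $\xi_i$ linearly independent over $\bQ$: for $\lambda\ne0$, choose the $\lambda^i$ to be a basis of the smallest rational subspace containing $\lambda$ which spans a small cone around $\lambda$. By Lemma \ref{lem: normal} and Proposition \ref{prop: crepant}, $\chi_\lambda$ is a weakly special $\bR$-test configuration. The map $\varphi\mapsto\chi_\varphi$ is injective by Lemma \ref{lem: basic}(2) and surjective by Proposition \ref{prop: converse}.
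\end{proof}

\section{Piecewise linear convex functions}

In this section we prove Theorem \ref{thm: main}(3) for normal $X$, which we continue to assume.

\begin{definition}\label{def: convex}
A function on $\LC$ is \emph{convex} if it is a pointwise supremum of a possibly infinite set of functions $v\mapsto c-v(s)/m$, with $c\in\bR$, $m>0$ and $0\ne s\in R_m$. A convex function is \emph{piecewise linear with rational slopes} if on each cone it is the maximum of finitely many affine functions with rational linear parts and real constant terms. For non-normal $X$, both conditions are imposed on each component of $\bar X$.
\end{definition}

\begin{theorem}\label{thm: convex}
A bounded convex function on $\LC$ which is piecewise linear with rational slopes is a tropical polynomial.
\end{theorem}

We have to show that a rational slope which is approximated by sections is attained by a section. We begin with two elementary lemmas.

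\begin{lemma}\label{lem: separate}
There are nonzero sections $h_1,\dots,h_M$ of the same degree such that weighted places $w_i$ converge to $w$ in $\LC\times\bR$ whenever $w_i(h_j)\to w(h_j)$ for all $j$.
\end{lemma}

\begin{proof}
Write $Y$ as the blow-up of an ideal $\mathfrak b\subset\mO_X$. For each stratum $W\subset Y$ and $e\gg0$, we have $I_W\cdot\mathfrak b^e\mO_Y=\mathfrak a_W\mO_Y$ for an ideal $\mathfrak a_W\subset\mO_X$. Let the $h_j$ consist of generators of $L^m$, of $\mathfrak b\otimes L^m$ and of all $\mathfrak a_W\otimes L^m$, for one large $m$. For $w=(v,c)$, the numbers $c$ and $v(I_W)$ are then continuous functions of the vector $(w(h_j))_j$. Taking $W$ to be the center of $v$ shows that $w_i$ eventually lies over cones containing $v$. Taking $W$ to be a divisor shows that the coordinates converge.
\end{proof}

The next argument is Thurston's \cite[Theorem 2]{Thu86}.

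\begin{lemma}\label{lem: integer}
Let $a\colon\bZ_{>0}^k\to\bN$ be superadditive, with $a(jx)=ja(x)$ for $j>0$. Then $a$ is the minimum of finitely many linear forms with coefficients in $\bN$.
\end{lemma}

\begin{proof}
Fix $x$. For $y\in\bZ^k$, the integers $a(y+jx)-ja(x)$, $j\gg0$, are non-decreasing. They are bounded because $a(y+jx)+a(-y+jx)\le2ja(x)$. Their limit is a superadditive homogeneous function $a'\colon\bZ^k\to\bZ$ with $a'\ge a$ and $a'(y+x)=a'(y)+a(x)$. Repeat this operation with each standard basis vector in place of $x$. Each step can only increase the function, and it preserves the identities already obtained. We end with an integral linear form $\ell\ge a$ satisfying $\ell(x)=a(x)$. Its coefficients are non-negative since $a\ge0$. By Dickson's lemma, finitely many of these forms suffice.
\end{proof}

Fix bases $\{\theta\}$ of all $R_m$ adapted to $\LC$, as in Remark \ref{rem: basis}, and put $h=\prod h_j$. Let $\sigma\cong\bR_{\ge0}^k$ be a maximal cone and $v_0\in\sigma$ a point with $\bQ$-linearly independent coordinates. For $0\ne s\in R_m$ there is a unique $p\in\bN^k$ with $v_0(s)=\langle v_0,p\rangle$, and we set $\nu(s)=(m,p)$. We have $v(s)\le\langle v,p\rangle$ on $\sigma$, with equality near $v_0$. The values of $\nu$ form a semigroup $\Gamma$, which generates $\bZ^{1+k}$ because $L$ is ample. Let $C$ be the closed convex cone spanned by $\Gamma$, and put $\Gamma'=\nu(h)+\Gamma$.

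\begin{lemma}\label{lem: rigid}
For every $q\in\Gamma'$ there is a basis element $\theta_q$ with $\nu(\theta_q)=q$ such that
$$v(s')\le l\cdot v(\theta_q)$$
for all $v\in\LC$, all integers $l\ge1$ and all sections $s'$ with $\nu(s')=lq$.
\end{lemma}

\begin{proof}
Write $q=\nu(hs)$, and let $\theta_q$ occur in the expansion of $hs$ with $v_0(\theta_q)=v_0(hs)$. For $\epsilon>0$ put $\chi_\epsilon=v_0\boxplus\epsilon v$. Approximate $v_0$ and $v$ by rational points in the relative interiors of their cones. Since lc places are bounded on $R_m\setminus0$ by a constant times $m$, Lemma \ref{lem: normal}, Proposition \ref{prop: crepant}(3) and Lemma \ref{lem: basic}(3) show that $\chi_\epsilon$ is supported on $\LC$. So there is a weighted place $w_\epsilon\ge\chi_\epsilon\ge v_0$ with
$$w_\epsilon(hs)\le\chi_\epsilon(hs)+\epsilon^2\le v_0(hs)+\epsilon v(\theta_q)+\epsilon^2.$$
It follows that $0\le w_\epsilon(h_j)-v_0(h_j)\le\epsilon v(\theta_q)+\epsilon^2$ for all $j$, and $w_\epsilon\to v_0$ by Lemma \ref{lem: separate}. As $v_0$ is interior to the maximal cone $\sigma$, for small $\epsilon$ the place $w_\epsilon$ lies in $\sigma\times\bR$, and its values on $hs$ and $s'$ are given by pairing with $q$ and $lq$. Therefore
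$$v_0(s')+\epsilon v(s')\le w_\epsilon(s')=l\,w_\epsilon(hs)\le l\big(v_0(hs)+\epsilon v(\theta_q)+\epsilon^2\big).$$
Now cancel $v_0(s')=l\,v_0(hs)$, divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{prop: attained}
Let $g_i\in R_{m_i}$ be nonzero sections with $\nu(g_i)/m_i\to(1,p)$, where $p\in\bQ^k$. Then there are $m>0$ and $0\ne s\in R_m$ such that
$$\frac{v(s)}m\ge\limsup_i\frac{v(g_i)}{m_i}\ \text{ on }\LC,\qquad\frac{v(s)}m\le\langle v,p\rangle\ \text{ on }\sigma.$$
\end{proposition}

\begin{proof}
For $q\in\Gamma'$ put $\Phi_q(v)=v(\theta_q)$. By Lemma \ref{lem: rigid}, this is the maximum of $v(s')$ over all $s'$ with $\nu(s')=q$, and it is homogeneous and superadditive in $q$. (It is the concave transform of \cite{BC11}.) If $q$ is a lattice point in the interior of $C$, then $jq\in\Gamma'$ for all $j\gg0$ by \cite[Theorem 1.6]{KK12}. So $\Phi$ extends by homogeneity to the rational interior points of $C$. For an interior lattice point $q$ and integral $v$, the number $\Phi_q(v)=\Phi_{(j+1)q}(v)-\Phi_{jq}(v)$ is an integer.

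Choose $d>0$ such that $q=(d,dp)\in C$ is a lattice point, and choose an interior lattice point $q_0$ of $C$. The functions $\Phi_{q+q_0/j}$ decrease to a limit $a\ge0$ as $j\to\infty$. For fixed $j$ and $i\gg0$, the point $q+q_0/j-d\nu(g_i)/m_i$ is interior to $C$. Multiplying a power of $g_i$ by a suitable section therefore gives $\Phi_{q+q_0/j}(v)\ge d\,v(g_i)/m_i$. Also $\Phi_{(m',p')}(v)\le\langle v,p'\rangle$ on $\sigma$. Thus the function $a/d$ satisfies the two required inequalities, and it remains to realize it by a section.

For integral $v$, the sequence $\Phi_{q_0+jq}(v)$ is concave and consists of non-negative integers. Its increments are therefore eventually constant, and equal to $a(v)$. Hence $a(v)\in\bN$. On each cone, $a$ is concave and upper semicontinuous, hence continuous, since a concave function on a polyhedron is lower semicontinuous. By Lemma \ref{lem: integer}, $a$ is linear on the cones of a finite rational subdivision of $\LC$.

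Let $v_1,\dots,v_r$ be integral places which include generators and an interior point of each of these cones, and let $\mR$ be their multi-Rees algebra. The ring $\mR/(t_1,\dots,t_r)$ is finitely generated and reduced, and the degrees occurring in it are the vectors $(\deg\theta,v_1(\theta),\dots,v_r(\theta))$. These vectors therefore form a finite union of finitely generated semigroups, one for each minimal prime. The integral vector $(d,a(v_1),\dots,a(v_r))$ is a limit of positive multiples of such vectors. So it lies in the cone of one of these semigroups, and there is a $\theta$ of degree $m>0$ with $v_i(\theta)/m=a(v_i)/d$ for all $i$. By concavity, $v(\theta)/m=a(v)/d$ on all of $\LC$. Take $s=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: convex}]
Let $\varphi$ be the given function, and suppose that $\varphi(v)=c-\langle v,p\rangle$ on an open subset of a maximal cone $\sigma$. Choose $v_0$ as above in this subset. By convexity there are functions $c_i-v(g_i)/m_i\le\varphi(v)$ whose values at $v_0$ tend to $\varphi(v_0)$. Write $\nu(g_i)=m_i(1,p_i)$. The affine functions
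$$(c-\langle v,p\rangle)-(c_i-\langle v,p_i\rangle)$$
are non-negative on a fixed ball around $v_0$ and tend to $0$ at $v_0$. Hence $c_i\to c$ and $p_i\to p$. Proposition \ref{prop: attained} gives a section $s\in R_m$ such that $c-v(s)/m$ is at most $\varphi$ on $\LC$ and at least $c-\langle v,p\rangle$ on $\sigma$.

There are finitely many choices of $(\sigma,c,p)$, and $\varphi$ is the maximum of the resulting functions. Since $\varphi$ is bounded below, we may add generators of $R$ with very negative coefficients, so that the sections have no common zero.
\end{proof}

\section{Generalized global correspondence}

In this section $X$ may be non-normal, and we prove Theorems \ref{thm: main}, \ref{thm: fan} and \ref{thm: components}. The previous results apply to each component of $\bar X$, and a filtration of $\bar R$ means the minimum of filtrations on these components.

Let $\tau$ be the gluing involution of $(D^n,\Diff_{D^n}\bar\Delta)$, which is a disjoint union of lc CY pairs. (If $\dim X=1$ its components are points; their cones are the pairs $(\bA^1,0)$, and the arguments below apply unchanged.) Assume that the strict transform $D_Y\subset Y$ of $D$ is smooth. An lc place $u$ of $D^n$ is monomial along a stratum in $D_Y$. Let $u_\rho\in\LC$ be the monomial valuation with the same weights and with weight $\rho$ along $D_Y$. Then $u_\rho(s)\to u(s|_{D^n})$ as $\rho\to\infty$.

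\begin{definition}\label{def: glue}
For a bounded convex function $\varphi$ put $\varphi^\infty(u)=\lim_{\rho\to\infty}\varphi(u_\rho)$. We say that $\varphi$ \emph{glues along the double locus} if $\varphi^\infty$ is $\tau$-invariant.
\end{definition}

If $\varphi$ is given by \eqref{eq: trop} with sections on $\bar X$, then $\varphi^\infty$ is given by the same formula for their restrictions to $D^n$. In particular, tropical polynomials on $X$ glue.

\begin{lemma}\label{lem: glue}
Let $\bar\chi_1,\dots,\bar\chi_r$ be filtrations of $\bar R$ which, on each component, are minima of finitely many integral weighted places. For $\xi\in\bR_{\ge0}^r$ let $\varphi_\xi$ be the potential of $\bar\chi_\xi=\xi_1\bar\chi_1\boxplus\dots\boxplus\xi_r\bar\chi_r$. Assume either that all $\varphi_{e_i}$ glue, or that $\varphi_\xi$ glues for one $\xi$ with $\bQ$-linearly independent entries. Then the restrictions of the $\bar\chi_i$ to $R$ form a crepant tuple, and the natural map $\bar\mZ\to\mZ$ is the normalization.
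\end{lemma}

\begin{proof}
Let $\bar\mZ=\Spec\bar\mR$ be given by Lemma \ref{lem: normal}, let $\mD\subset\bar\mZ$ be the divisor induced by $D$, and let $\bar\Delta_{\bar\mZ}$ be the divisor induced by $\bar\Delta$. Write $\mD^n=\Spec\mT$. Inverting the $t_i$ in $\mT$ gives $T[t_1^{\pm1},\dots,t_r^{\pm1}]$, where $T$ is the section ring of $L$ on $D^n$. By adjunction, the pair
$$\Big(\mD^n,\ \Diff_{\mD^n}\bar\Delta_{\bar\mZ}+\sum_i\dv t_i\Big)$$
is lc, and $\kappa$ times its log canonical divisor is trivialized by the residue of $\omega_r$. So each component of $\dv t_i$ has multiplicity one, appears in no other term of the boundary, and has log discrepancy zero. By \eqref{eq: places} it is given by $w_{e_i}$ for an integral weighted place $w$ of $D^n$. No $t_i$ is a unit on a component of $\mD^n$, because $\mT$ is finite over $\bar\mR$. As $\mT$ is normal, it is the multi-Rees algebra of filtrations $\psi_1,\dots,\psi_r$ of $T$ of the type considered in Lemma \ref{lem: normal}.

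Put $\psi_\xi=\xi_1\psi_1\boxplus\dots\boxplus\xi_r\psi_r$, and let $w=(u,c)$ be a weighted place of $D^n$. Then $w\ge\psi_\xi$ if and only if $w_\xi\ge0$ on $\mT$. By integrality, this is equivalent to $w_\xi\ge0$ on the image of $\bar\mR$, that is, to $w(s|_{D^n})\ge\bar\chi_\xi(s)$ for all $s$. It suffices to check this on the generators in Lemma \ref{lem: basic}(1), where it says $c\ge\varphi_\xi^\infty(u)$. Thus $\psi_\xi$ has potential $\varphi_\xi^\infty$. Since $\psi_\xi$ is determined by its potential, it is $\tau$-invariant whenever $\varphi_\xi$ glues.

Under the first hypothesis, all the $\psi_i$ are therefore $\tau$-invariant. Under the second, take a basis adapted to all the $\psi_i$ and $\tau^*\psi_i$. Then $\sum\xi_i(\psi_i(\theta)-\tau^*\psi_i(\theta))=0$ for each $\theta$, and linear independence gives the same conclusion. So $\tau$ extends to $\mD^n$. It preserves the different, since this has no component in $\{t_1\cdots t_r=0\}$.

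No lc center of $(\bar\mZ,\bar\Delta_{\bar\mZ}+\mD)$ lies in $\{t_1\cdots t_r=0\}$, because adding this divisor keeps the pair lc. On its complement the gluing relation is finite, with quotient $Z\times(\bC^*)^r$. By Theorem \ref{thm: quoted}(3), $\bar\mZ$ is the normalization of a demi-normal affine scheme of finite type with coordinate ring
$$\bar\mR\cap R[t_1^{\pm1},\dots,t_r^{\pm1}]=\mR.$$
This scheme $\mZ$ is normal at the generic points of the $\dv t_i$. Hence $\omega_r$ generates $\mO_\mZ(\kappa(K_\mZ+\Delta_\mZ+\sum\dv t_i))$ in codimension one, and so everywhere. The pair is slc since its normalization is lc. The same applies to multiples of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
A tropical polynomial is bounded and satisfies the conditions in (3). Conversely, let $\varphi$ be a bounded function satisfying them. By Theorem \ref{thm: convex}, it is a tropical polynomial on each component of $\bar X$. Collect all the coefficients in one vector $\lambda$, and apply Theorem \ref{thm: linear} to all components with a common arrangement. As in the proof of Corollary \ref{cor: normal}, the filtration of $\bar R$ attached to $\varphi$ is of the form $\bar\chi_\xi$ in Lemma \ref{lem: glue}, where the $\xi_i$ are positive and linearly independent over $\bQ$. Its potential is $\varphi$, which glues.

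The restrictions $\chi_i$ of the $\bar\chi_i$ thus form a crepant tuple, and $\chi=\xi_1\chi_1\boxplus\dots\boxplus\xi_r\chi_r$ is a weakly special $\bR$-test configuration of $(X,\Delta;L)$. Since $\mZ$ is regular at the generic points of $\mZ_0$, the finite map $\bar\mZ\to\mZ$ identifies these with the generic points of $\bar\mZ_0$. By Proposition \ref{prop: crepant}(3), $\chi$ and $\bar\chi_\xi$ have the same components, so $\chi=\bar\chi_\xi|_R=\chi_\varphi$. As $\bar\mR$ is integral over $\mR$, they also have the same potential. Hence $\varphi=\varphi_\chi$, which is a tropical polynomial on $X$ by Lemma \ref{lem: basic}(1).

This proves (1) and (3), and shows that the map in (2) is well defined. It is bijective by Lemma \ref{lem: basic}(2) and Proposition \ref{prop: converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fan}]
Take the union of the arrangements of Theorem \ref{thm: linear} for the components of $\bar X$, and a common $d$. Any two points of a cell are strictly positive combinations of the same points $\lambda^1,\dots,\lambda^r\in d\bZ^N$ of that cell. The corresponding filtrations of $R$ form a crepant tuple by the first case of Lemma \ref{lem: glue}. By the previous proof and Proposition \ref{prop: crepant}(2), both central fibers are the fiber of the resulting family over $0\in\bA^r$.
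\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: components}]
(1) By Lemma \ref{lem: separate}, an lc place on a component $X'$ of $\bar X$ is determined by its values on finitely many rational functions. For $m\gg0$, each of these functions is a quotient of two elements of $R_m$. By adding general sections which vanish on $X'$, we make these elements nonzero on all other components. We obtain $s_1,\dots,s_N\in R_m$, nonzero on every component, such that two places $u,v$ on the same component coincide whenever $v(s_j)-u(s_j)$ is independent of $j$. We may assume that the $s_j$ have no common zero. Put
$$\varphi_i(u)=\frac1m\max_j\big(v_i(s_j)-u(s_j)\big),\qquad\varphi=\frac1l\sum_{i=1}^l\varphi_i.$$
Then $\varphi$ is a tropical polynomial in the $l$-fold products of the $s_j$.

Fix $i$, and let $u$ vary over the places on the component of $v_i$. We have
$$u(s_1\cdots s_N)+Nm\varphi_i(u)\ge v_i(s_1\cdots s_N),$$
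with equality only for $u=v_i$. For $i'\ne i$ choose an index $j(i')$ attaining the maximum in $\varphi_{i'}(v_i)$. Then $u(s_{j(i')})+m\varphi_{i'}(u)$ is also minimal at $v_i$. So for
$$g_i=s_1\cdots s_N\prod_{i'\ne i}s_{j(i')}^N\in R_{Nml},$$
the function $u(g_i)+Nml\,\varphi(u)$ has its only minimum at $v_i$. By Proposition \ref{prop: crepant}(3), $w_i=(v_i,\varphi(v_i))$ is a component of the filtration attached to $\varphi$ on $\bar X$, and hence of $\chi_\varphi$.

(2) We have $w_i(g_i)<w_{i'}(g_i)$ for $i'\ne i$. These inequalities persist when the constants $\varphi(v_i)$ are replaced by nearby rational numbers, which become integers for a multiple of $L$. By Lemma \ref{lem: normal}, $\min_iw_i$ is then a weakly special test configuration whose components are among the $w_i$. Evaluating on the $g_i$ shows that all of them occur.
\end{proof}

\section{Correspondence over a smooth base}

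In this section we prove Theorem \ref{thm: base}. We freely replace $L$ by a multiple.

\begin{definition}\label{def: degeneration}
A \emph{degeneration of $(X,\Delta;L)$} over a smooth variety $S$ consists of a projective locally stable family $\pi\colon(\mX,\Delta_\mX)\to S$ with $K_{\mX/S}+\Delta_\mX\sim_{\bQ,S}0$, a $\pi$-ample $\bQ$-line bundle $\mL$, and an isomorphism of the generic fiber with $(X,\Delta;L)\times\Spec K(S)$. Degenerations are considered up to isomorphisms preserving these data.
\end{definition}

\begin{lemma}\label{lem: tuple}
Any finitely many $\bZ$-valued weakly special filtrations of $R$ form a crepant tuple.
\end{lemma}

\begin{proof}
Let $\chi$ be one of them. By the proof of Proposition \ref{prop: converse}, the components of its central fiber give integral weighted places $w_j$ with $\chi=\min_jw_j$. The normalization of its Rees algebra is the Rees algebra of $\bar\chi=\min_jw_j$ on $\bar R$. So $\bar\chi$ has potential $\varphi_\chi$, which is a tropical polynomial on $X$ and therefore glues. Now apply Lemma \ref{lem: glue}.
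\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: base}]
Suppose that $\bZ$-valued weakly special filtrations $\chi_1,\dots,\chi_r$ are assigned to prime divisors $P_1,\dots,P_r$. Let $\mR$ be their multi-Rees algebra and $\{\theta\}$ a common adapted basis. Put
$$\mR_S=\bigoplus_\theta\mO_S\Big(\sum_i\chi_i(\theta)P_i\Big)\cdot\theta\ \subset\ R\otimes K(S).$$
Locally on $S$, this is the pullback of $\mR$ along the map $S\to\bA^r$ given by equations of the $P_i$. Local stability is preserved by base change, so by Lemma \ref{lem: tuple}, $\Proj_S\mR_S$ is a degeneration. It has the prescribed form at the generic point of each prime divisor.

Conversely, let $(\mX,\Delta_\mX;\mL)$ be a degeneration with $\mL$ Cartier. Localize at the generic point of a prime divisor $P$, with local ring $\mO$ and uniformizer $\varpi$. A power of $\omega$ differs from a generator of the corresponding multiple of $K_{\mX/S}+\Delta_\mX$ by an element of $K(S)^*$. So all components $E$ of $\pi^*P$ have the same log discrepancy $a\ge0$ with respect to $(X\times S,\Delta\times S+X\times P)$. The components of $X\times P$ have log discrepancy $-a$ with respect to the slc pair $(\mX,\Delta_\mX+\pi^*P)$, whence $a=0$.

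Thus $\ord_E$ is monomial on $Y\times S$, with weight $1$ along $Y\times P$. On sections of $m\mL$ it is given by
$$\ord_E\Big(\sum f_\theta\theta\Big)=\min_\theta\big(\ord_P(f_\theta)+w_E(\theta)\big),\qquad f_\theta\in K(S),$$
for an integral weighted place $w_E$ and a basis adapted to it. Put $\chi_P=\min_Ew_E$. Since $\mX$ is $S_2$,
$$H^0(\mX_\mO,m\mL)=\sum_{j\in\bZ}\varpi^{-j}\mO\cdot\mF_{\chi_P}^jR_m.$$
So the section ring of $\mL$ over $\mO$ is the base change of the Rees algebra of $\chi_P$ along $t\mapsto\varpi$. Reducing modulo $\varpi$, we see that $\gr_{\chi_P}R\otimes K(P)$ is finitely generated and reduced, and that the central fiber of $\chi_P$ becomes an slc CY pair over $K(P)$. Hence $\chi_P$ is weakly special. It is determined by the degeneration, and it is zero for all but finitely many $P$.

Finally, the sheaves $\pi_*\mO_\mX(m\mL)$ are reflexive, because $\pi$ is flat and $\mX$ is $S_2$. They agree in codimension one with the graded pieces of the algebra $\mR_S$ built from the $\chi_P$, and therefore everywhere. The boundary is determined as the closure of its generic fiber. So the two constructions are mutually inverse.
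\end{proof}

\begin{corollary}\label{cor: finite}
Fix $m>0$. Up to isomorphism, only finitely many polarized pairs occur as closed fibers of degenerations of $(X,\Delta;L)$ for which $m\mL$ is a relatively globally generated line bundle.
\end{corollary}

\begin{proof}
We may assume that $m=1$ and, after restricting to a curve through the given point, that $S$ is a curve. By Lemma \ref{lem: tuple} and Remark \ref{rem: basis}, one basis $\theta_1,\dots,\theta_N$ of $R_1$ is adapted to all $\bZ$-valued weakly special filtrations. Let $\chi$ be the filtration attached to the given point. The section ring of $\mL$ is integral over the subring generated in degree one, so $w\ge\chi$ as soon as $w(\theta_j)\ge\chi(\theta_j)$ for all $j$. Hence $\varphi_\chi$ is a tropical polynomial in the fixed sections $\theta_j$, and Theorem \ref{thm: fan} applies.
\end{proof}

\section{Remarks on the correspondence}

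We end with two consequences of Theorem \ref{thm: main}, an example and a question.

\begin{remark}
Every $\bR$-test configuration $\chi$ of $(X,L)$ is dominated by a smallest weakly special one, namely $\chi_{\varphi_\chi}$. Indeed, this filtration is weakly special by Lemma \ref{lem: basic}(1) and Theorem \ref{thm: main}, and it is the infimum of all weighted places $w\ge\chi$.
\end{remark}

\begin{remark}
Let $X$ be normal, and let a filtration $\chi$ be the infimum of an arbitrary set of weighted places. Its potential is bounded and convex. So $\gr_\chi R$ is finitely generated if and only if $\varphi_\chi$ is piecewise linear with rational slopes, and in that case $\chi$ is weakly special.

The condition on slopes is needed even for divisorial places. Take $(\bP^1,0+\infty)$ with $L=\mO(1)$, and $\chi(s)=\min\{\ord_0(s),cm\}$ with $c\in(0,1)$ irrational. Then $\varphi_\chi(\rho\ord_0)=c(1-\rho)$ for $0\le\rho\le1$, so $\gr_\chi R$ is not finitely generated. Thus the coefficients of a tropical polynomial may be arbitrary real numbers, whereas the weights of a collection of lc places may not.
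\end{remark}

Our definition of convexity refers to sections of $L$. For toric pairs it is ordinary convexity together with a growth condition, but we do not have such a description in general.

\begin{question}
Can convexity of a piecewise linear function on $\LC(X,\Delta)$ be tested by local conditions on the cone complex and a growth condition?
\end{question}

\end{document}
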